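# An elementary proof that a numerically trivial moduli part is torsion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino, Fujisawa and Liu proved that the moduli part of a basic slc-trivial fibration is $\mathbb Q$-linearly trivial if it is numerically trivial. We give a short proof that uses no variations of Hodge structure, pure or mixed. Over a curve, we show that cohomology twisted by a non-torsion line bundle of degree zero restricts to zero on a general fibre. If the moduli part were not torsion, Serre duality would then give a differential on the curve with exactly one simple pole.

## 1. Introduction

### The theorem

We work over $\mathbb C$. A pair $(X,B)$, with $X$ reduced and pure-dimensional, is *snc* if Zariski locally
$$X=\{x_1\cdots x_p=0\},\qquad B=\sum_j b_j\{y_j=0\}|_X,\quad b_j\in\mathbb Q,$$
in a smooth variety with coordinates $(x_1,\dots,x_p,y_1,\dots,y_r)$. If $B$ is reduced, the *strata* are the irreducible components of intersections of components of $X$ and of $B$. They are smooth. We write $B^{<1}$ and $B^{=1}$ for the parts of $B$ with coefficients $<1$ and $=1$.

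A *basic slc-trivial fibration* [Fu, Definition 4.1] is a projective surjection $f\colon(X,B)\to Y$ from an snc pair to a normal irreducible variety such that:

1. every stratum of $(X,0)$ dominates $Y$, and $f_*\mathcal O_X=\mathcal O_Y$;
2. the components of $B$ that dominate $Y$ have coefficients $\le1$;
3. $K_X+B\sim_{\mathbb Q}f^*D$ for a $\mathbb Q$-Cartier $\mathbb Q$-divisor $D$;
4. $f_*\mathcal O_X(\lceil-(B^{<1})\rceil)$ has rank one.

Let $\nu\colon X^\nu\to X$ be the normalization and write $K_{X^\nu}+\Theta=\nu^*(K_X+B)$. For a prime divisor $P\subset Y$, let $b_P$ be the largest $t$ such that $(X^\nu,\Theta+t\nu^*f^*P)$ is sub log canonical over the generic point of $P$. Put
$$B_Y=\sum_P(1-b_P)P,\qquad M_Y=D-K_Y-B_Y .$$
Each normal proper birational model $Y'\to Y$ carries an induced basic slc-trivial fibration. The divisors $M_{Y'}$ of these fibrations form the *moduli b-divisor* $\mathbf M$ [Fu, 4.3 and 4.5]. The notation $\mathbf M=\overline{\mathbf M_{Y'}}$ means that $\mathbf M_{Y'}$ is $\mathbb Q$-Cartier and pulls back to $\mathbf M_{Y''}$ on every higher model $Y''$.

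**Theorem A** ([FFL, Theorem 1.3]). *Let $f\colon(X,B)\to Y$ be a basic slc-trivial fibration with $Y$ complete. Suppose that $\mathbf M=\overline{\mathbf M_{Y'}}$ and $\mathbf M_{Y'}\equiv0$ for some normal proper birational model $Y'\to Y$. Then $\mathbf M_{Y'}\sim_{\mathbb Q}0$.*

### Previous work

Ambro proved Theorem A for klt-trivial fibrations [A1, Theorem 0.1], [A2, Theorem 3.5], and Floris proved it for lc-trivial fibrations [Fl, Theorem 1.3]. The only proof of the general case that I know is the one by Fujino, Fujisawa and Liu [FFL]. Liu [L] gives a variant on unions of lc centres.

The stronger property of b-semi-ampleness was proved by Bakker, Filipazzi, Mauri and Tsimerman [BFMT, Theorem 1.5], and again by Hu, Liu and Shen [HLS], for lc-trivial fibrations whose boundary is effective on the generic fibre. These much deeper results do not cover Theorem A, where $X$ may be reducible and $B$ may have negative horizontal coefficients.

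The proof in [FFL] starts from the admissible variations of mixed Hodge structure of [FF]. After a unipotent reduction, [Fu] identifies the moduli part with an eigensheaf of a canonically extended Hodge bundle. One then shows that a birational group action preserves the extended weight filtration. A curvature integral shows that the eigensheaf is flat in a pure graded piece, and Deligne's finiteness theorem [D, Corollaire 4.2.8] concludes.

### What is new

We replace that argument by a vanishing statement for one restriction map (Proposition 3), followed by Serre duality. We need no unipotent reduction, canonical extension, weight filtration, birational group action, Hodge metric or semipositivity theorem. From [Fu] and [FFL] we take only definitions. We also prove the case of Deligne's theorem that we need.

The argument gives the following statement, from which Theorem A follows by rounding coefficients.

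**Theorem B.** *Let $(X,\Delta)$ be a projective snc pair with coefficients in $[0,1]$, and let $f\colon X\to Y$ be a morphism to a smooth irreducible projective variety. Let $A$ be a Cartier divisor on $X$ and $M$ a $\mathbb Q$-divisor on $Y$ such that*
$$K_X+\Delta\sim_{\mathbb Q}A+f^*(K_Y+M),\qquad f_*\mathcal O_X(A)\cong\mathcal O_Y\ \text{ outside codimension two.}\tag{$*$}$$
*If $M\equiv0$, then $M\sim_{\mathbb Q}0$.*

It also gives semi-ampleness over curves [FFL, Corollary 1.4] without appeal to the nefness theorem of [Fu] (Corollary 4).

Several devices are borrowed. Lemma 1 combines the use of Kronecker's theorem in [D] and [Be] with the scaling of Higgs fields in [S] and [Ar]. Computing the cohomology of a normal crossing variety by forms on its strata is classical; compare [Fr]. The reduction to curves is as in [Fl] and [FFL], and the coefficient computation in §5 is standard; compare [A1].

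### Tools

Besides textbook facts such as Bertini's theorem, Serre duality, GAGA and the Lefschetz hyperplane theorem, we use the following.

**(R) Resolution.** We use Hironaka's theorem and the following form of it [BV, Theorem 1.4]. Given a reduced variety $X$ and a reduced divisor $S$, there is a composite of blow-ups $\mu\colon X'\to X$ such that $(X',\mu^{-1}_*S+\operatorname{Exc}\mu)$ is snc and $\mu$ is an isomorphism over the snc locus of $(X,S)$.

**(C) Cyclic covers** [EV, §3], [KM, Proposition 5.15]. Let $Z$ be smooth, $\Gamma$ an effective $\mathbb Q$-divisor with snc support, and $N$ a divisor. Suppose that $b\Gamma$ is integral and $bN\sim b\Gamma$. Then the cyclic cover $\operatorname{Spec}_Z\bigoplus_{i=0}^{b-1}\mathcal O_Z(\lfloor i\Gamma\rfloor-iN)$ is étale outside $\operatorname{Supp}\Gamma$ and has quotient, hence rational, singularities.

**(H) Hodge theory** (see, for example, [S, §2]). Let $W$ be smooth and projective, and let $\mathbb U$ be a unitary local system of rank one. Smooth $\mathbb U$-valued forms, with $d=\partial+\bar\partial$, satisfy the Hodge decomposition. In particular, the space of $d$-closed $(0,q)$-forms maps isomorphically onto $H^q(W,\mathbb U\otimes\mathcal O_W)$ and injectively into $H^q(W,\mathbb U)$. The $\partial\bar\partial$-lemma also holds: the complex $(\operatorname{im}\partial,\bar\partial)$ is acyclic.

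## 2. Characters that survive on a fibre

Let $C$ be a smooth connected projective curve. For a character $\rho\colon\pi_1(C)\to\mathbb C^*$, let $\mathbb C_\rho$ be the corresponding local system. The next lemma is a consequence of [D, Corollaire 4.2.8], but we prove it directly.

**Lemma 1.** *Let $W$ be smooth and projective, and let $h\colon W\to C$ be a morphism that is smooth over a neighbourhood of $y\in C$. If the restriction map*
$$H^k(W,h^*\mathbb C_\rho)\longrightarrow H^k(W_y,\mathbb C)$$
*is nonzero, then $\rho$ has finite order.*

*Proof.* Let $R$ be the set of all characters for which this map is nonzero.

*(a) The set $R$ is finite, and its members take algebraic integer values.* Let $C^\circ\ni y$ be a Zariski open set over which $h$ is smooth. A class in $H^k(W,h^*\mathbb C_\rho)$ defines a section of the local system $R^kh_*\mathbb C\otimes\mathbb C_\rho$ on $C^\circ$. Its value $v\in H^k(W_y,\mathbb C)$ therefore satisfies
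$$\gamma v=\rho(\gamma)^{-1}v\qquad\text{for all }\gamma\in\pi_1(C^\circ,y).$$
The monodromy representation is finite-dimensional and is given by integer matrices. So it has finitely many eigencharacters, and their values are algebraic integers. Since $\pi_1(C^\circ)\to\pi_1(C)$ is onto, (a) follows.

*(b) Every $\rho\in R$ is unitary.* Choose a holomorphic $1$-form $\theta$ on $C$ with $\log|\rho(\gamma)|=-\operatorname{Re}\int_\gamma\theta$ for all $\gamma$. Then $\rho=\rho_1$, where
$$\rho_t(\gamma)=u(\gamma)\exp\Bigl(-t\int_\gamma\theta\Bigr)$$
and $u$ is a unitary character. Write $\theta$ also for $h^*\theta$. The cohomology of $h^*\mathbb C_{\rho_t}$ is computed by $h^*\mathbb C_u$-valued forms with the differential $d_t=\partial+\bar\partial+t\theta\wedge{}$.

The operator $\partial$ anticommutes with $d_1$. Hence $\ker\partial$ is a subcomplex, and the quotient is $(\operatorname{im}\partial,\bar\partial+\theta\wedge{})$ up to shift and sign. Filter this quotient by holomorphic degree. The graded complex is $(\operatorname{im}\partial,\bar\partial)$, which is acyclic by (H). So the quotient is acyclic, and every $d_1$-cohomology class has a $\partial$-closed representative.

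Take such a representative $\sum_p\alpha_p$, with $\alpha_p$ of type $(p,k-p)$, of a class that is nonzero on $W_y$. Then
$$\partial\alpha_p=0,\qquad\bar\partial\alpha_p+\theta\wedge\alpha_{p-1}=0 .$$
It follows that $\sum_pt^p\alpha_p$ is $d_t$-closed. Since $\theta$ restricts to zero on $W_y$, each $\alpha_p|_{W_y}$ is closed. Their classes lie in distinct Hodge summands and are not all zero. Thus $\sum_pt^p[\alpha_p|_{W_y}]\neq0$, and so $\rho_t\in R$, for every $t>0$. If $\theta\ne0$, these characters are pairwise distinct, contradicting (a). Hence $\theta=0$.

*(c) Conclusion.* Field automorphisms of $\mathbb C$ act on singular cochains with local coefficients, compatibly with restriction. So they preserve $R$. By (a) and (b), for $\rho\in R$ each $\rho(\gamma)$ is an algebraic integer all of whose conjugates have absolute value $1$. By Kronecker's theorem it is a root of unity. As $\pi_1(C)$ is finitely generated, $\rho$ has finite order. ∎

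## 3. Vanishing of the restriction map

Let $(X,\Delta)$ be an snc pair with coefficients in $[0,1]$. Put $T=\lfloor\Delta\rfloor$ and $\Gamma=\Delta-T$. Let $Z_1,\dots,Z_m$ be the irreducible components of $X$, and let $Z_{m+1},\dots,Z_l$ be those of $T$.

For a nonempty set of indices $I$, put $Z_I=\bigcap_{i\in I}Z_i$. Locally $Z_I$ is a coordinate subspace, cut out by coordinates that do not occur in $\Gamma$. So $Z_I$ is smooth, possibly disconnected, and $\Gamma|_{Z_I}$ is a $\mathbb Q$-divisor with snc support. Rounding multiples of $\Gamma$ commutes with restriction to $Z_I$.

Let $\mathcal I_p$ be the set of those $I$ that have $p+1$ elements and contain an index $\le m$.

**Lemma 2.** *Alternating sums of restrictions give an exact sequence*
$$0\to\mathcal O_X(-T)\to\bigoplus_{I\in\mathcal I_0}\mathcal O_{Z_I}\to\bigoplus_{I\in\mathcal I_1}\mathcal O_{Z_I}\to\cdots .$$

*Proof.* First consider the complex
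$$0\to\mathcal O_X\to\bigoplus_{|I|=1}\mathcal O_{Z_I}\to\bigoplus_{|I|=2}\mathcal O_{Z_I}\to\cdots$$
formed with all $I$, and complete it at a closed point. All the ideals involved are monomial, so the complex is a product of parts indexed by monomials $\mu$. Let $S_\mu$ be the set of $i$ such that $Z_i$ passes through the point and $\mu|_{Z_i}\ne0$. Then $\mu|_{Z_I}\neq0$ exactly when $I\subset S_\mu$. So the $\mu$-part is zero if $S_\mu=\emptyset$, and is otherwise the augmented cochain complex of the simplex on $S_\mu$. In both cases it is exact.

The same argument shows that the complex formed with the sets $I\subset\{m+1,\dots,l\}$ resolves $\mathcal O_T$. The sequence in the lemma is the kernel of the surjection from the first complex to the second. ∎

**Proposition 3.** *Let $(X,\Delta)$ be a projective snc pair with coefficients in $[0,1]$, and let $L$ be a Cartier divisor with $L\sim_{\mathbb Q}\Delta$. Let $f\colon X\to C$ be a morphism, and let $M$ be a divisor of degree zero on $C$ whose class is not torsion. Then for a general fibre $F=f^{-1}(y)$ and every $k$, the restriction map*
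$$H^k\bigl(X,\mathcal O_X(f^*M-L)\bigr)\longrightarrow H^k\bigl(F,\mathcal O_F(f^*M-L)\bigr)$$
*is zero.*

*Proof.* Write $\mathcal O_C(M)=\mathbb C_\rho\otimes\mathcal O_C$ with $\rho$ unitary. Then $\rho$ has infinite order. We will represent every class by closed $(0,q)$-forms on smooth varieties, and show that these forms vanish identically on the fibre.

*Step 1: a cyclic cover.* Put $N=L-T$, and choose $b\geq2$ with $b\Gamma$ integral and $bN\sim b\Gamma$. Such an equivalence makes
$$\mathcal R=\bigoplus_{i=0}^{b-1}\mathcal O_X(\lfloor i\Gamma\rfloor-iN)$$
a locally free $\mathcal O_X$-algebra. The sheaf $\mathcal O_X(f^*M-L)$ is the summand $i=1$ of
$$\mathcal E=\mathcal R\otimes\mathcal O_X(f^*M-T).$$
So it suffices to prove that $H^k(X,\mathcal E)\to H^k(F,\mathcal E|_F)$ is zero.

For $I\in\bigcup_p\mathcal I_p$, choose a projective resolution $W_I$ of $\operatorname{Spec}(\mathcal R|_{Z_I})$ that is an isomorphism over $U=X\setminus\operatorname{Supp}\Gamma$. The preimage of $U$ is dense in $W_I$. So for $J\subset I$, the inclusion $Z_I\subset Z_J$ induces a rational map $W_I\dashrightarrow W_J$ that is defined over $U$. Choosing the $W_I$ by induction on $|I|$ and resolving indeterminacy, we make all these maps morphisms. They are compatible with composition because they are so over $U$.

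Let $g_I\colon W_I\to X$ be the natural map and put $h_I=f\circ g_I$. By (C),
$$Rg_{I*}\mathcal O_{W_I}=\mathcal R|_{Z_I}.\tag{1}$$

*Step 2: a Dolbeault complex.* Consider the double complex
$$K^{p,q}=\bigoplus_{I\in\mathcal I_p}\bigl\{\text{smooth }(0,q)\text{-forms on }W_I\text{ with values in }h_I^*\mathbb C_\rho\bigr\}.$$
Its differentials are the alternating sum of pull-backs and $\bar\partial$. It consists of the global sections of a double complex of fine sheaves on $X$. By (1), the $p$-th column of sheaves resolves $\bigoplus_{I\in\mathcal I_p}\mathcal R(f^*M)|_{Z_I}$. By Lemma 2, tensored with the locally free sheaf $\mathcal R(f^*M)$, the total complex of sheaves resolves $\mathcal E$. Hence
$$H^k(X,\mathcal E)=H^k(\operatorname{Tot}K).$$

Choose $y$ so that all strata of $(X,\operatorname{Supp}\Delta)$ and all $W_I$ are smooth over a neighbourhood of $y$, and so that $g_I^{-1}(U)$ is dense in each fibre $W_{I,y}$. This excludes finitely many points. Along $F$, a local parameter at $y$ can then be taken as one of the snc coordinates, distinct from those that define $X$ and $\Delta$. So $(F,\Delta|_F)$ is snc, and $W_{I,y}$ is a resolution of the corresponding cyclic cover of $Z_I\cap F$.

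The same reasoning therefore shows that the double complex $K_F$ formed with the $W_{I,y}$ computes $H^k(F,\mathcal E|_F)$. The map we are studying is induced by restriction of forms, $K\to K_F$.

*Step 3: closed forms.* Let $K_0^{p,q}\subset K^{p,q}$ consist of the $d$-closed forms. Pull-back preserves these forms and $\bar\partial$ kills them, so $K_0$ is a double subcomplex. By (H), the inclusion $K_0\subset K$ is a quasi-isomorphism on each column. Hence it is a quasi-isomorphism of total complexes.

Let $\alpha$ be a $d$-closed $(0,q)$-form on $W_I$ with values in $h_I^*\mathbb C_\rho$. Since $\rho$ has infinite order, Lemma 1, applied to each component of $W_I$, shows that $\alpha|_{W_{I,y}}$ is exact. An exact form of type $(0,q)$ is zero by (H). Thus the composite $K_0\to K\to K_F$ is the zero map of complexes, and the proposition follows. ∎

## 4. Proof of Theorem B

There is nothing to prove if $Y$ is a point.

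**The case of a curve.** Let $Y=C$ have genus $g$, and let $n=\dim X$. Here $f_*\mathcal O_X(A)\cong\mathcal O_C$. Since $\operatorname{Pic}^0(C)$ is divisible, we may replace $M$ by a $\mathbb Q$-linearly equivalent integral divisor. Suppose that its class is not torsion. Put
$$L=A+f^*(K_C+M)-K_X,\qquad E=f^*M-L=K_X-A-f^*K_C .$$
These are Cartier divisors, and $L\sim_{\mathbb Q}\Delta$ by $(*)$.

Let $F=f^{-1}(y)$ be a general fibre. By Proposition 3, the map $H^{n-1}(X,E)\to H^{n-1}(F,E|_F)$ is zero. So the sequence
$$0\to H^{n-1}(F,E|_F)\to H^n(X,E-F)\to H^n(X,E)\to0$$
is exact. Both $X$ and $F$ are projective and Gorenstein, and $K_F\sim K_X|_F$. Serre duality and the projection formula give
$$\begin{aligned}h^0(F,A|_F)&=h^0\bigl(X,A+f^*(K_C+y)\bigr)-h^0\bigl(X,A+f^*K_C\bigr)\\&=h^0(C,K_C+y)-h^0(C,K_C)\\&=g-g=0 .\end{aligned}$$
But $h^0(F,A|_F)=1$, because $f_*\mathcal O_X(A)$ has rank one and $F$ is general. This contradiction proves that $M\sim_{\mathbb Q}0$.

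**Induction on the dimension.** Suppose $\dim Y\geq2$. Let $H\subset Y$ be a general very ample divisor and put $X_H=f^{-1}(H)$. By Bertini's theorem, $H$ is smooth and irreducible, and $(X_H,\Delta|_{X_H})$ is snc. By adjunction,
$$K_{X_H}+\Delta|_{X_H}\sim_{\mathbb Q}A|_{X_H}+f^*(K_H+M|_H).$$
Since $H$ contains no associated point of $R^1f_*\mathcal O_X(A)$, multiplication by its equation is injective on that sheaf. The long exact sequence of direct images then gives
$$f_*\mathcal O_{X_H}(A)=\bigl(f_*\mathcal O_X(A)\bigr)|_H .$$
As $H$ is general, this sheaf is isomorphic to $\mathcal O_H$ outside codimension two. So $(*)$ holds over $H$, and $M|_H\sim_{\mathbb Q}0$ by induction.

Some multiple of $M$ lies in $\operatorname{Pic}^0(Y)$. By the Lefschetz hyperplane theorem, $\operatorname{Pic}^0(Y)\to\operatorname{Pic}^0(H)$ has finite kernel. Hence $M\sim_{\mathbb Q}0$. ∎

## 5. Proof of Theorem A

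By Chow's lemma and resolution, there is a birational morphism $\tau\colon Y''\to Y'$ with $Y''$ smooth and projective. We have $\mathbf M_{Y''}=\tau^*\mathbf M_{Y'}\equiv0$ and $\mathbf M_{Y'}=\tau_*\mathbf M_{Y''}$. Passing to the induced fibration, we may therefore assume that $Y'=Y$ is smooth and projective. By Theorem B, it suffices to construct $\Delta$ and $A$ satisfying $(*)$ with $M=M_Y$. The construction does not use that $M_Y\equiv0$.

**Preparation.** Choose a reduced divisor $\Sigma\subset Y$ such that every stratum of $(X,\operatorname{Supp}B)$ is smooth over $Y\setminus\Sigma$. In particular, the strata that do not dominate $Y$ map into $\Sigma$.

Apply (R) to $\operatorname{Supp}B\cup f^{-1}(\Sigma)$, and replace $(X,B)$ by $(X',B')$, where $K_{X'}+B'=\mu^*(K_X+B)$. Nothing changes over $Y\setminus\Sigma$. The numbers $b_P$ are also unchanged, since the map of normalized pairs is crepant. Now $\operatorname{Supp}B\cup f^{-1}(\Sigma)$ lies in a reduced divisor $S$ with $(X,S)$ snc.

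Every $\mathbb Q$-Cartier divisor supported on $S$ forms an snc pair with $X$. Indeed, its coefficients along $\{x_a=y_j=0\}$ and $\{x_{a'}=y_j=0\}$ agree, as one sees by restricting to $\{x_a=x_{a'}=0\}$.

**The thresholds.** Let $P\subset Y$ be a prime divisor. Let $Q$ run over the prime divisors of $X$ with $f(Q)=P$, and put $m_Q=\operatorname{mult}_Qf^*P\geq1$. Over the generic point of $P$, the divisor $\operatorname{Supp}B\cup f^{-1}(P)$ is snc on $X$. This holds by the preparation if $P\subset\Sigma$, and by smoothness otherwise. Hence $b_P$ is the largest $t$ with
$$\operatorname{mult}_QB+t\,m_Q\le1\quad\text{for all }Q.$$
In particular $b_P=1$ if $P\not\subset\Sigma$.

Put $G=B-f^*B_Y$. It is supported on $S$, so $(X,G)$ is snc. The description of $b_P$ says that, for each $P$,
$$\operatorname{mult}_QG\le1-m_Q\ \text{ for all }Q,\quad\text{with equality for some }Q.\tag{2}$$

**Rounding.** Define
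$$\Delta=G^{=1}+(G-\lfloor G\rfloor),\qquad A=\Delta-G=G^{=1}-\lfloor G\rfloor .$$
Then $(X,\Delta)$ is snc with coefficients in $[0,1]$, the divisor $A$ is Cartier, and
$$K_X+\Delta=A+K_X+B-f^*B_Y\sim_{\mathbb Q}A+f^*(K_Y+M_Y).$$

It remains to compute $f_*\mathcal O_X(A)$ outside codimension two. Remove from $Y$ those images of components of $S$ that have codimension at least two. The horizontal part of $A$ equals that of $\lceil-(B^{<1})\rceil$, which is effective. By (2), for each $P$ we have $\operatorname{mult}_QA\geq m_Q-1\geq0$ for all $Q$, and $\operatorname{mult}_QA=m_Q-1$ for some $Q$. Thus $A\geq0$, and $\mathcal O_Y\subset f_*\mathcal O_X(A)$.

The sheaf $f_*\mathcal O_X(A)$ is torsion-free, because every component of $X$ dominates $Y$. It has rank one by condition 4. So each of its nonzero local sections is $f^*u$ for a rational function $u$ on $Y$. Given $P$ meeting the open set where the section is defined, choose $Q$ with $\operatorname{mult}_QA=m_Q-1$. Then
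$$m_Q\operatorname{ord}_P(u)+m_Q-1\geq0,$$
which forces $\operatorname{ord}_P(u)\geq0$. So $u$ is regular, and $f_*\mathcal O_X(A)=\mathcal O_Y$ outside codimension two. This proves $(*)$, and Theorem A follows. ∎

## 6. Semi-ampleness over a curve

**Corollary 4** ([FFL, Corollary 1.4]). *If $f\colon(X,B)\to Y$ is a basic slc-trivial fibration and $\dim Y=1$, then $M_Y$ is semi-ample.*

*Proof.* This is clear if $Y$ is affine, so assume that $Y$ is projective. If $\deg M_Y>0$, then $M_Y$ is ample. If $\deg M_Y=0$, Theorem A applies.

Suppose that $\deg M_Y<0$, and take the data $(X,\Delta,A)$ of §5, with $M=M_Y$. If $Y=\mathbb P^1$, pull these data back by a double cover branched at four general points. The pair stays snc, and $(*)$ is preserved by the Hurwitz formula and flat base change. So we may assume that $Y$ has positive genus.

Choose a non-torsion divisor $M_0$ of degree zero. Then $M_0-M$ is ample. Let $H$ be a general member of $|r(M_0-M)|$, with $r$ large and divisible. The pair $(X,\Delta+\frac1rf^*H)$ is snc with coefficients in $[0,1]$, and it satisfies $(*)$ with the same $A$ and with $M_0$ in place of $M$. By Theorem B, $M_0$ is torsion, a contradiction. ∎
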